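# Five point tensor integrals beyond one loop without inverse Gram determinants

Claude

*Autonomous unpublished manuscript*

**Abstract.** At one loop, five point tensor integrals can be reduced without dividing by the Gram determinant of the external momenta. We prove that in four dimensions this remains true at two loops, for all tensor ranks and propagator powers at once and for arbitrary internal and external masses. The only possible exceptions are diagrams which contract to one non-planar graph with three light-like legs. In particular, all planar two loop diagrams and all two loop diagrams of radiative Bhabha scattering are covered. We also treat off-shell three loop diagrams and two classes of diagrams with any number of loops. A finite algorithm constructs the required master integrals.

## 1. Introduction

Five point loop integrals enter Bhabha scattering when a hard photon is emitted from an internal line. Their standard reduction [1] divides by powers of the Gram determinant $G$ of the external momenta, which vanishes on the boundary of phase space. At one loop this denominator is spurious. Fleischer, Gluza, Kajda and Riemann [2] cancelled it for the tensor of rank two by means of signed minors [3]. Higher ranks are treated in [4–6], and the scheme of Denner and Dittmaier [4] applies to any rank.

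At two loops, tensors are reduced to scalar integrals and these, by integration by parts (IBP) [7], to master integrals; see [8] for a recent automated scheme. We know of no theorem that decides whether $G$ can be avoided there, and explicit results point both ways. The symbol letter associated with $G$ drops out of several massless two loop hard functions [9]. On the other hand, some non-planar massless integrals are discontinuous or divergent at $G=0$ [10].

We consider the integrals

$$
I[P;\nu]=\int d^4q_1\cdots d^4q_L\;\frac{P(q)}{c_1^{\nu_1}\cdots c_N^{\nu_N}},\qquad c_e=k_e^2-m_e^2 , \tag{1.1}
$$

of a one-particle irreducible graph $\Gamma$ with $L$ loops and $N$ lines. Here $k_e$ is the momentum of line $e$, and $P$ is any polynomial in the components of the loop momenta. The momenta $p_1,\dots,p_5$, with sum zero, enter at five different *external vertices* $1,\dots,5$. Every other vertex has at least three lines.

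We show that, apart from one explicit exception, all two loop integrals (1.1) of a graph reduce to a single finite basis with no inverse power of $G$. The reason is special to four dimensions. At $G=0$ the only direction orthogonal to all external momenta is not light-like, so the classical second-type pinch [11] is absent. The main task is to exclude every other pinch, including those at infinite loop momentum.

## 2. Reduction of five point functions

### Notation and results

Each $m_e^2$ and each $p_i^2$ is either *fixed* at an arbitrary number or *free*, i.e. an independent variable. Zero masses, equal masses and on-shell legs are allowed. Put

$$
\delta=\det(p_1,p_2,p_3,p_4),\qquad G=\det(p_i\cdot p_j)_{i,j\le4}=-\delta^2 .
$$

Let $B$ be the variety of complex external momenta and free masses. We remove from it the singular points and the zeros of $G_3=\det(p_i\cdot p_j)_{i,j\le3}$.

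$G$ is a quartic in the five Mandelstam invariants. It is irreducible, because its leading part, the massless Gram determinant, is irreducible. The invariants and $\delta$ determine a point of $B$ up to a proper complex Lorentz transformation. Hence $Z=\{\delta=0\}$ is an irreducible hypersurface of $B$, and $\delta$ is a local coordinate at its generic points.

Let $\mathcal O$ be the ring of rational functions on $B$ without a pole along $Z$. For $\nu\in\mathbb C^N$, let $M(\nu)$ be the space of $\mathcal O$-linear combinations of integrands (1.1), with any $P$ and with indices in $\nu+\mathbb Z^N$, modulo total derivatives in the $4L$ loop components.

**Definition.** $G$ is *spurious* for $\Gamma$ if, for every $\nu$, the $\mathcal O$-module $M(\nu)$ has a finite basis.

Since $\mathcal O$ is a local ring, such a basis $J_1,\dots,J_r$ can be selected among the integrals themselves. Every integral of the family then has a reduction

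$$
I=\sum_{l=1}^r b_l\,J_l,\qquad b_l\in\mathcal O . \tag{2.1}
$$

The frame $p_1,p_2,p_3,\varepsilon^{\mu}(p_1,p_2,p_3)$ is invertible over $\mathcal O$, so the $J_l$ can be taken to be scalars and pseudoscalars. For a tensor $I$ the $b_l$ are then covariant tensors whose denominators are not divisible by $G$. Other denominators remain, as do the Cayley and sub-Gram determinants in [2].

Let $\Theta$ be the two loop graph in which two external vertices are joined by three paths of two lines each. The other three external vertices are the midpoints of these paths. We call $\Theta$ *exceptional* if

- the three midpoint legs are light-like,
- the two lines of each path have a common mass, $m_1$, $m_2$ and $m_3$ respectively, and
- $m_1\pm m_2\pm m_3=0$ for some choice of signs.

**Theorem 1.** *Let $L\le2$. Then $G$ is spurious for $\Gamma$, unless $\Gamma$ can be contracted to an exceptional $\Theta$.*

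Joining the three midpoint legs of $\Theta$ at infinity gives $K_{3,3}$. So Theorem 1 covers every planar diagram. It also covers every process with at most two massless legs, in particular $e^+e^-\to e^+e^-\gamma$ with massive on-shell electrons.

**Theorem 2.** *$G$ is spurious for $\Gamma$ in each of the following cases.*

*(a) $L$ is arbitrary. Some external vertex $i$ has exactly two lines, and they end at two different external vertices. Either $p_i^2\ne0$ or the masses of the two lines differ.*

*(b) $L$ is arbitrary. A line with a free mass joins two external vertices with free $p_i^2$.*

*(c) $L=3$ and all $p_i^2$ are free. Either some line joins two external vertices, or all masses are free.*

We first show that a failure of (2.1) requires a solution of certain limiting Landau equations. We then show that no solution exists, starting from the simplest case.

### A generic point of $Z$

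Fix a point of $Z$, with momenta $\bar p_i$, outside the finitely many proper subvarieties met below. A non-zero polynomial of degree less than four in the Mandelstam invariants does not vanish identically on $Z$. Hence any two or three of the $\bar p_i$ have non-zero Gram determinant.

The $\bar p_i$ therefore span a three dimensional space with a normal $n$, $n^2=1$. At this point

$$
\frac{\partial\delta}{\partial p_i}=v_i\,n\quad(i\le4),\qquad v_5=0,\qquad \sum_i v_i\bar p_i=0 . \tag{2.2}
$$

The $v_i$ are pairwise different, because any three $\bar p_i$ are independent.

We can move inside $Z$ by *bending* a pair $(h,i)$: we rotate $\bar p_h$ and $\bar p_i$ about their sum within the three dimensional space, and keep the other momenta fixed. This preserves all $p_l^2$ and $\bar p_h\cdot\bar p_i$. It changes $w\cdot\bar p_h$ for every vector $w$ of that space which is not parallel to $\bar p_h+\bar p_i$.

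For three different legs $h,i,j$, bending $(h,i)$ changes the ratio

$$
t=\frac{v_i-v_j}{v_h-v_j}. \tag{2.3}
$$

To see this, let $w$ be the normal, within the three dimensional space, to the two remaining momenta $\bar p_a,\bar p_b$. By (2.2), $w\cdot\bar p_h+t\,w\cdot\bar p_i=0$. The sum $w\cdot(\bar p_h+\bar p_i)=-w\cdot\bar p_j$ is fixed and non-zero. The term $w\cdot\bar p_h$ varies, because $(\bar p_h+\bar p_i)\cdot\bar p_a\ne0$ shows that $w$ is not parallel to the axis.

### The limiting equations

We use three results on $D$-modules.

**(A)** (Ginzburg [12], Theorem 3.2.) Let $X$ be the complement of a hypersurface, locally $f=0$, in a smooth variety $Y$. Take a flat connection on $X$ with regular singularities. The characteristic variety of its direct image on $Y$ consists of the limits, for $s\to0$, of the covectors $s\,d\log f$ at points of $X$.

**(B)** (Kashiwara [13], Theorem 4.2.) Let $\pi:Y\to B$ be projective and $\mathcal N$ holonomic on $Y$. The direct images of $\mathcal N$ are holonomic. A covector $\xi$ lies in their characteristic variety only if $\pi^*\xi$ lies in that of $\mathcal N$ at some point of the fibre.

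**(C)** (See [14].) The characteristic variety of a holonomic module is a finite union of closures of conormal bundles. Where it is contained in the zero section, the module is locally free of finite rank.

Microlocal methods for Feynman integrals go back to Kashiwara and Kawai [15]; for their recent use, including (A), see [16]. The vectors $x_u$ below are complex versions of the vertex positions of Coleman and Norton [17].

**Lemma 1.** *Suppose that $G$ is not spurious. Then there are convergent Laurent series in a parameter $\tau$ for the kinematics, the loop momenta, a number $s$ and one vector $x_u$ per vertex, with the following properties as $\tau\to0$. The kinematics tends to the chosen point of $Z$, and $s\to0$. With $\alpha_e=2s/c_e$,*

$$
y_e:=\alpha_ek_e=x_u-x_w+o(1)\quad\text{if $k_e$ flows from $u$ to $w$}, \tag{2.4}
$$

$$
x_i=v_i\,n+\beta_i\,p_i+o(1)\qquad(i=1,\dots,5). \tag{2.5}
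$$

*The $\beta_i$ may be unbounded. If $p_i^2$ is free, then $\beta_i=0$. If $m_e^2$ is free, then $\alpha_e\to0$.*

*Proof.* Denote the loop components by $z_1,\dots,z_{4L}$. Let $Y=(\mathbb P^1)^{4L}\times B$, and let $X\subset Y$ be the set where all $z_l$ are finite and all $c_e\neq0$. Let $\mathcal N$ be the direct image on $Y$ of the regular connection defined by $\prod c_e^{-\nu_e}$.

Since $X$ is smooth and affine over $B$, the zeroth direct image of $\mathcal N$ on $B$ is the space of integrands modulo total derivatives. Its stalk at the generic point of $Z$ is $M(\nu)$.

Suppose that $M(\nu)$ has no finite basis. By (C), the characteristic variety of this direct image contains the conormal bundle of $Z$. By (B) and (A), the covector $d\delta$, with zero components along the fibre, is a limit of covectors $s\,d\log f$ at some point of $Y$ above the chosen point. The curve selection lemma realizes this limit along an analytic arc.

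Near the limit point we may take $f=\prod_ec_e\,\prod'_lz_l^{-2N-1}$, where the primed product runs over the components that become infinite. For a finite component, the condition on the covector reads

$$
s\,\frac{\partial}{\partial z_l}\log\prod_ec_e=\sum_ey_e\cdot\frac{\partial k_e}{\partial z_l}\to0 . \tag{2.6}
$$

For an infinite component we use the coordinate $1/z_l$. The left side of (2.6) then equals $(2N+1)s/z_l+o(z_l^{-2})$, so (2.6) holds again.

Choose a spanning tree. Let the remaining lines carry the loop momenta, and route each $p_i$ along the tree to vertex 5. Define the $x_u$, up to a common shift, by $y_e=x_u-x_w$ on the tree. Then (2.6) is (2.4) for the remaining lines.

The component of $s\,d\log f$ along $dp_i$ is $x_i-x_5$. The covector tends to $d\delta$ modulo the differentials of the fixed $p_i^2$. By (2.2) this gives

$$
x_i-x_5=v_in+\beta_ip_i-\beta_5p_5+o(1),
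$$

which is (2.5) after a shift. The component along a free $m_e^2$ is $-\alpha_e/2$, and it must tend to zero, q.e.d.

From now on we assume that such a solution is given. The *direction* of a vector is its leading Laurent coefficient. For three different legs, the vectors $p_h,p_i,p_j,n$ form a basis, also in the limit. Taking components in this basis therefore preserves $o(1)$ terms.

Contract all lines with $y_e\to0$ and call the resulting graph $\Gamma'$. It has no bridges, and by (2.4) it has no line with coinciding ends. No two external vertices are merged, since the $n$-component of $x_i-x_j$ tends to $v_i-v_j\neq0$. Momentum conservation, (2.4) and (2.5) remain valid on $\Gamma'$. A non-external vertex of $\Gamma'$ has at least three lines, unless a loop was contracted into it.

On every line of $\Gamma'$ the norm $|y_e|$ is bounded away from zero. Hence

$$
c_e=2s\,\frac{|k_e|}{|y_e|}\times(\text{a phase})=o(|k_e|). \tag{2.7}
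$$

This gives three rules for $\Gamma'$.

- **(R1)** If $k_e$ is bounded, its limit is on the mass shell.
- **(R2)** If $k_e$ is unbounded, its direction $\kappa$ satisfies $\kappa^2=0$. In particular, $\kappa$ is not parallel to $n$.
- **(R3)** If an external vertex $i$ has exactly two lines and their momenta are unbounded, then $\kappa\cdot\bar p_i=0$.

Rule (R3) follows by subtracting (2.7) for the two lines.

### Three legs in a row

**Lemma 2.** *Let the external vertex $i$ of $\Gamma'$ have exactly two lines, ending at different external vertices $h$ and $j$. Then $p_i^2=0$, and the two lines have the same mass $m$. The momentum flowing from $h$ to $i$ tends to*

$$
\bar k=-t\,\bar p_i+\mu\,n,\qquad\mu^2=m^2, \tag{2.8}
$$

*with $t$ given by (2.3). Moreover, $h$ and $j$ have at least three lines each.*

*Proof.* The two lines carry $k$ and $k+p_i$. By (2.4) and (2.5),

$$
\begin{aligned}
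\alpha k&=(v_h-v_i)\,n+\beta_hp_h-\beta_ip_i+o(1),\\
\alpha'(k+p_i)&=(v_i-v_j)\,n+\beta_ip_i-\beta_jp_j+o(1).
\end{aligned}
$$

Use the basis $p_h,p_i,p_j,n$. The $n$-components show that $\alpha'/\alpha$ tends to $(v_i-v_j)/(v_h-v_i)$, which is finite and non-zero. Thus $\alpha'/(\alpha+\alpha')\to t$.

The $p_j$-component of $\alpha k$ tends to zero. So does that of $\alpha'k$, and therefore $\beta_j\to0$. In the same way $\beta_h\to0$. Adding the two equations gives

$$
k=-\big(t+o(1)\big)\,p_i+\frac{(v_h-v_j)\,n+o(1)}{\alpha+\alpha'} .
$$

If $\alpha+\alpha'\to0$, then $k$ is unbounded with direction $n$, contrary to (R2). So $k\to-t\bar p_i+\mu n$ for some $\mu$, and (R1) gives

$$
t^2p_i^2+\mu^2=m^2,\qquad(1-t)^2p_i^2+\mu^2=m'^2 .
$$

Hence $(1-2t)\,p_i^2=m'^2-m^2$. Since $t$ varies under bending, this holds at a generic point only if $p_i^2=0$ and $m'^2=m^2$.

Suppose that $h$ has just one further line, of mass $m''$. Its momentum tends to $\bar k-\bar p_h$, and (R1) gives

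$$
p_h^2+2t\,\bar p_h\cdot\bar p_i+m^2=m''^2 .
$$

Bending $(h,i)$ changes the left side, so this fails at a generic point. The same argument applies to $j$, q.e.d.

### One and two loops

We now prove Theorem 1. The graph $\Gamma'$ has at least five vertices and no bridges, so it has one or two loops.

*One loop.* Here $\Gamma'$ is a polygon. At most one loop of $\Gamma$ was contracted, so at most one vertex of the polygon is not external. The polygon therefore contains three consecutive external vertices with two lines each. This contradicts Lemma 2. For $L=1$ we have recovered the known cancellation of $G$.

*Two loops.* Now no loop was contracted, so every vertex with two lines is external. Call the vertices with more lines *junctions*. There is either one junction carrying two closed paths, or a pair of junctions joined by three paths.

By Lemma 2, a path has at most two interior vertices. It has at most one if one of its ends is external. With one junction, $\Gamma'$ thus has at most four external vertices. The same holds with two junctions of which exactly one is external. Two cases remain.

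**Both junctions are external.** Then $\Gamma'=\Theta$, and Lemma 2 applies to each of the three paths. The $n$-component of momentum conservation at a junction gives $\mu_1+\mu_2+\mu_3=0$. So $\Theta$ is exceptional.

**Neither junction is external.** Then $\Gamma'$ is the double pentagon. After relabelling, its three paths carry the momenta

$$
(K,\;K+p_1,\;K+p_1+p_2),\qquad(K',\;K'+p_3,\;K'+p_3+p_4),\qquad(K'',\;K''+p_5),
$$

with $K+K'+K''=0$.

The line with momentum $K+p_1$ joins the external vertices 1 and 2. By (2.4) and (2.5), its direction lies in the span of $n,\bar p_1,\bar p_2$. If $K$ were unbounded, (R3) would make this direction orthogonal to $\bar p_1$ and $\bar p_2$, hence parallel to $n$. This is excluded by (R2). The same holds for $K'$. Thus all momenta are bounded, and

$$
K\to\bar K=a\,\bar p_1+b\,\bar p_2+\mu n,\qquad K'\to\bar K'=a'\bar p_3+b'\bar p_4+\mu'n .
$$

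By (R1), all eight lines are on shell in the limit. Put $\sigma=\bar p_1\cdot\bar p_2$. Differences of the mass shell conditions on the first path give

$$
a\,p_1^2+b\,\sigma=C_1,\qquad(a+1)\,\sigma+b\,p_2^2=C_2 . \tag{2.9}
$$

Here and below the $C_l$ depend only on the masses and the $p_i^2$.

Equations (2.9) determine $a$ and $b$ as functions of $\sigma$. We have $a\neq b$, since otherwise $\sigma$ would satisfy the non-trivial quadratic equation

$$
C_1(\sigma+p_2^2)=(C_2-\sigma)(\sigma+p_1^2).
$$

Similarly, $a'$ and $b'$ are functions of $\bar p_3\cdot\bar p_4$. The difference of the two conditions on the third path is

$$
(a-b)\,\bar p_1\cdot\bar p_5+b\,(\bar p_1+\bar p_2)\cdot\bar p_5+(a'\bar p_3+b'\bar p_4)\cdot\bar p_5=C_3 . \tag{2.10}
$$

Bending $(1,2)$ changes the first term and no other. So (2.10) fails at a generic point of $Z$.

Only the exceptional $\Theta$ survives, and Theorem 1 is proved.

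### More loops

We turn to Theorem 2. A line between two external vertices is never contracted. Case (a) therefore follows at once from Lemma 2.

In case (b), the line in question has $y_e\to(v_i-v_j)n$ and $\alpha_e\to0$. Its momentum is unbounded with direction $n$, contrary to (R2).

In case (c), all $\beta_i$ vanish. A line of $\Gamma'$ between two external vertices has direction $n$, so its momentum tends to $\pm m_en$ by (R2) and (R1). Delete all such lines and call the result $\Gamma''$. It has two properties.

- *$\Gamma''$ is connected.* Every component contains an external vertex. Momentum conservation makes the sum of the $\bar p_i$ in a component parallel to $n$, hence zero. No proper non-empty subset of the $\bar p_i$ has sum zero.
- *Every external vertex of $\Gamma''$ has at least two lines.* A single line would have the limit $\bar p_i+\mu n$, with $\mu$ a signed sum of masses. Then (R1) would fix the free variable $p_i^2$.

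Let $\Gamma''$ have $L''$ loops, $V$ non-external vertices and $N''=L''+V+4$ lines. Let $10+\rho$ lines end at its external vertices, where $\rho\ge0$. Let $g$ be the number of loops contracted in passing to $\Gamma'$.

We have $L''\le3-g$, and at most $g$ non-external vertices have only two lines. Summing (number of lines $-\,2$) over the vertices gives $2L''-2\ge\rho+V-g$. Therefore

$$
10+\rho\le N''\le3L''+2-\rho+g\le11-\rho-2g . \tag{2.11}
$$

This forces $\rho=g=0$ and $L''=3$. So no line was deleted. This is a contradiction if some line of $\Gamma$ joins two external vertices.

It remains to treat free masses. By (2.11) there are two possibilities:

- $V=3$, the non-external vertices have 3, 3 and 4 lines, and no line joins two of them;
- $V=4$, each has 3 lines, and exactly one line joins two of them.

In both cases some vertex $u$ has three lines, all of which end at external vertices. These external vertices are different, since $\Gamma'$ has no bridge.

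All $\alpha_e$ tend to zero. Hence all momenta on $\Gamma'$ are unbounded, and

$$
y_e^2=\alpha_e^2m_e^2+2s\alpha_e\to0 .
$$

If $x_u$ has a finite limit $\bar x$, the quadratic polynomial $(\bar x-vn)^2$ in $v$ has three different roots, which is impossible. If $x_u$ is unbounded, the three momenta at $u$ share its direction. By (R3) this direction is orthogonal to three of the $\bar p_i$. It is then parallel to $n$, contrary to (R2). Theorem 2 is proved.

### Values of the integrals

So far we have used only the IBP relations. To give values to divergent integrals without leaving four dimensions, we use analytic regularization [18]. We replace $\nu_e$ by $\nu_e+\lambda\gamma_e$, with fixed generic $\gamma_e$, and continue the Feynman parameter integral.

The result obeys the IBP relations and agrees at $\lambda=0$ with the ordinary integral when that converges. By resolution of singularities [19], it is meromorphic in $\lambda$ with poles of order at most $N$.

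This also holds for on-shell legs, since no pole can be independent of the indices. Indeed, let $\xi_e$ be the Feynman parameters and $U,F$ the Symanzik polynomials. The indices enter the integrand through $\prod(\xi_eU/F)^{\nu_e}$. All these factors stay finite and non-zero only at interior points with $F\ne0$.

**Corollary.** *Let $G$ be spurious for $\Gamma$, and fix $\nu$. Let $\Lambda$ be the $\mathcal O$-span of the pole terms and finite parts, at $\lambda=0$, of all integrals (1.1) with indices in $\nu+\mathbb Z^N$. Then $\Lambda$ has a finite basis. Every analytic continuation of an element of $\Lambda$ is holomorphic in the momenta at generic points of $Z$.*

*Proof.* Define $M'$ like $M(\nu)$, but with indices $\nu+\lambda\gamma$ and coefficients in $\mathcal O[\lambda]/(\lambda^{N+1})$. Then $M'/\lambda M'=M(\nu)$, and $\lambda$ is nilpotent. So $M'$ is finitely generated over $\mathcal O$.

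For $-N\le l\le0$, taking the coefficient of $\lambda^l$ is a well-defined $\mathcal O$-linear map on $M'$. The images of these maps span $\Lambda$. Thus $\Lambda$ is finitely generated. It has no torsion and $\mathcal O$ is a discrete valuation ring, so it has a finite basis.

Derivatives of the integrands along vector fields regular on $Z$ again lie in $M'$. The basis of $\Lambda$ therefore satisfies a linear system of differential equations with no pole along $Z$. All solutions of this system are holomorphic at generic points of $Z$, q.e.d.

The convergent integrals span a submodule of $\Lambda$. They therefore obey (2.1) with a basis of convergent integrals. In particular, no convergent planar two loop integral has a pole or a logarithmic singularity at $G=0$, on any sheet.

### The exception

The exception in Theorem 1 cannot be dropped. Take $\Theta$ with massless lines and light-like midpoint legs 1, 2, 3. Let the lines of path $i$ have indices $\nu_i$ and $\nu_i'$, and let $\omega$ be the sum of all six indices.

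Since $p_i^2=0$, one Feynman parameter $t_i$ combines the two lines of a path into a single massless line. What remains is a massless sunrise integral, which is a pure power:

$$
I[1;\nu]\propto\int_{[0,1]^3}\prod_{i=1}^3dt_i\,(1-t_i)^{\nu_i-1}t_i^{\nu_i'-1}\;\big(-Q^2-i0\big)^{4-\omega},\qquad Q=p_4+\sum_{i=1}^3t_ip_i .
$$

The polynomial $Q^2$ has a non-degenerate stationary point in $t$, with value $G/G_3$. When this point lies inside the cube, it contributes a non-zero multiple of $G^{11/2-\omega}$. For generic indices this is not holomorphic at $\delta=0$. By the Corollary, $G$ is not spurious. This agrees with the singularities found in [10].

## 3. Automatization

When $G$ is spurious, a basis for (2.1) can be found with ordinary IBP reductions. Start from any list $J$ of master integrals for the four dimensional IBP system. Choose a vector field $\partial$ on $B$, regular on $Z$, with $\partial\delta=1$ on $Z$. Compute the differential equation $\partial J=AJ$.

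Let $J^0$ be a basis of $M(\nu)$ over $\mathcal O$. Then $J=TJ^0$ and $\partial J^0=A^0J^0$, where $T$ and $A^0$ have entries in $\mathcal O$. Hence

$$
\operatorname{tr}A=\frac{\partial\det T}{\det T}+\operatorname{tr}A^0,\qquad R:=\big(\delta\,\operatorname{tr}A\big)\big|_Z=\operatorname{ord}_\delta\det T . \tag{3.1}
$$

So $R$ is a non-negative integer, and it vanishes exactly when $T$ is invertible over $\mathcal O$. This gives a finite test: *the basis $J$ avoids inverse Gram determinants for all ranks and propagator powers if and only if $\operatorname{tr}A$ has no pole at $\delta=0$.*

If $R>0$, the matrix $A$ has a pole. Each $\partial J_l$ is a finite combination of integrals with coefficients in $\mathcal O$. One of these integrals must therefore have a pole in its reduction to $J$. Exchange it for a master integral whose coefficient has a pole. This multiplies $\det T$ by that coefficient and lowers $R$ by at least one. After at most $R$ exchanges the basis has the property (2.1). The exchange step is the one used in [20] to remove unwanted $d$-dependent denominators. We have not implemented the algorithm.

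To summarize, the cancellation of the Gram determinant known at one loop extends to all two loop five point diagrams that do not contract to an exceptional $\Theta$, and to the diagrams of Theorem 2. The results concern four dimensions. They do not cover higher orders in $\epsilon$ of dimensional regularization, where $G$ returns already at one loop. We have shown that the exception is necessary only for massless lines. The exceptional graphs with non-zero masses and the general on-shell three loop case remain open.
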